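\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cut}{\mathit{Cut}}
\newcommand{\LIM}{\mathit{LIM}}

\title{Capturing schemes: A short construction from $\Diamond$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short and self-contained proof of the theorem of Cruz Chapital, Guzm\'an and Todor\v{c}evi\'c that $\Diamond$ implies the capturing axiom $FCA(part)$. The induction hypothesis is chosen to be invariant under the maps by which a countable scheme is extended. Its preservation, which was the hard part of the original proof, then takes a few lines.
\end{abstract}
\maketitle

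The aim of this note is to simplify the construction of fully capturing schemes from Jensen's $\Diamond$. Construction schemes were introduced by Todor\v{c}evi\'c \cite{T} as a way of building structures on $\omega_1$ by repeatedly amalgamating isomorphic finite ones. The axiom $FCA(part)$ provides schemes whose amalgamations meet every uncountable family of finite sets in a prescribed pattern. Suslin trees, entangled sets and $S$-spaces are among its consequences (see \cite{CGT}).

That $\Diamond$ yields fully capturing schemes was stated in \cite{T}. Cruz Chapital, Guzm\'an and Todor\v{c}evi\'c \cite{CGT} pointed out that the argument there is incomplete, and proved that $\Diamond$ implies $FCA(part)$; see also the thesis \cite{C}. Kalajdzievski and Lopez \cite{KL} had obtained the same axiom by adding $\omega_1$ Cohen reals.

We keep the outline of \cite{T} and \cite{CGT}. A scheme over a countable limit ordinal $\gamma$ is extended to $\gamma+\omega$ by cutting its members at some point $\alpha$ and moving their tails up to $\gamma$. This method of extension and the property (R) below, a version of the property called $IH_1$ in \cite{CGT}, go back to \cite{T}. From \cite{CGT} we take the notation $\Cut$ and the mechanism which produces capturing: place a new object after a longest possible run of guessed ones, and use reflection to see that the run is complete. The shift $\alpha+u\mapsto\gamma+u$ is also used in \cite{KL}, and the reductions of \cite{CGT} are essentially its inverse.

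The difficulty lies in making the new ordinals respect the guesses made at earlier stages. In \cite{CGT}, a requirement about a new ordinal is translated into one about the last old ordinal of the current condition. The induction hypothesis $IH_2$ must then anticipate where later ordinals will be placed. This leads to block interval sequences, good sequences, their projections, and a transfer theorem for them. Our contribution is to avoid that translation. To handle a new finite set $b$, we apply the induction hypothesis to the old set $\bar b$ which the shift carries onto $b$, and we shift the witness. All of the auxiliary notions just listed become unnecessary, as do the dichotomy in $IH_2$ and the reduction from finite sets to single ordinals.

Section \ref{notation} fixes the notation. Section \ref{schemes} contains the definitions and the one structural lemma that we need. The theorem is proved in Section \ref{diamond}. No result about construction schemes is assumed.

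\section{Notation and preliminaries}\label{notation}

We write $\LIM$ for the set of nonzero countable limit ordinals. A finite set of ordinals $F$ is identified with its increasing enumeration, so that $F[c]=\{F(t)\mid t\in c\}$ for $c\subseteq|F|$. For sets of ordinals, $A<B$ means that every element of $A$ is below every element of $B$, and $A\sqsubseteq B$ means that $A$ is an initial segment of $B$.

We use $\Diamond$ in the following form: there are sets $D_\delta\subseteq[\delta]^{<\omega}$, for $\delta\in\LIM$, such that
$$\{\delta\in\LIM\mid S\cap[\delta]^{<\omega}=D_\delta\}$$
is stationary for every $S\subseteq[\omega_1]^{<\omega}$. To obtain them from an ordinary $\Diamond$-sequence $\{X_\delta\}_{\delta\in\LIM}$, take a bijection $e:\omega_1\to[\omega_1]^{<\omega}$, put $D_\delta=e[X_\delta]\cap[\delta]^{<\omega}$, and note that $e[\delta]=[\delta]^{<\omega}$ for club many $\delta$.

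\section{Construction schemes}\label{schemes}

The first three definitions are those of \cite{T} and \cite{CGT}.

\begin{definition}[Type]
A type is a sequence $\{(m_k,n_{k+1},r_{k+1})\}_{k\in\omega}$ of triples of natural numbers such that $m_0=1$, every $r\in\omega$ equals $r_l$ for infinitely many $l$, and for all $l\geq1$,
$$n_l\geq2,\qquad r_l<m_{l-1},\qquad m_l=r_l+n_l(m_{l-1}-r_l).$$
A partition $\mathcal P$ of $\omega$ is compatible with the type if $\{l\in P\mid r_l=r\}$ is infinite for all $P\in\mathcal P$ and $r\in\omega$.
\end{definition}

From now on a type and a compatible partition $\mathcal P$ are fixed. The numbers $m_l$ are strictly increasing, and a set of ordinals of size $m_l$ will be said to have \emph{level} $l$. A set $F$ of level $l\geq1$ splits into its first $r_l$ elements, which form its \emph{root} $R(F)$, followed by $n_l$ consecutive \emph{blocks} of size $m_{l-1}-r_l$. For $i<n_l$, the \emph{piece} $F_i$ is the union of the root and the $i$-th block. Thus the pieces have level $l-1$, they form a $\Delta$-system with root $R(F)$, and
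$$R(F)<F_0\setminus R(F)<\dots<F_{n_l-1}\setminus R(F).$$

\begin{definition}[Construction scheme]\label{defscheme}
Let $X$ be a set of ordinals and $\F\subseteq[X]^{<\omega}$, and let $\F_l$ consist of the elements of rank $l$ in $(\F,\subsetneq)$. Then $\F$ is a construction scheme over $X$ if:
\begin{enumerate}[label=$(\arabic*)$]
\item every finite subset of $X$ is contained in a member of $\F$;
\item every member of $\F_l$ has size $m_l$;
\item $E\cap F\sqsubseteq E$ for all $E,F\in\F_l$;
\item for $l\geq1$, the pieces of any $F\in\F_l$ belong to $\F_{l-1}$, and they are the only $n_l$ members of $\F_{l-1}$ whose union is $F$.
\end{enumerate}
\end{definition}

\begin{definition}[Capturing]
For $l\geq1$, a set $F\in\F_l$ fully captures $\mathcal C$ if $\mathcal C=\{F_i[c]\mid i<n_l\}$ for some $c\subseteq m_{l-1}$ with $c\not\subseteq r_l$. A construction scheme $\F$ over $\omega_1$ is $\mathcal P$-fully capturing if, for every uncountable $S\subseteq[\omega_1]^{<\omega}$, $P\in\mathcal P$ and $k\in\omega$, there is $l\in P$ above $k$ such that some $F\in\F_l$ fully captures a subfamily of $S$. The axiom $FCA(part)$ says that such a scheme exists for every type and every compatible partition.
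\end{definition}

Write $E\preceq F$ if $E$ is obtained from $F$ by passing to a piece finitely many times, possibly zero. Increasing bijections preserve roots, pieces and $\preceq$. By a \emph{scheme over $X$} we will mean a nonempty family of sets, each having a level, which has union $X$ and is downward closed and upward directed under $\preceq$. The next lemma justifies the name.

\begin{lemma}\label{structure}
A scheme $\F$ over $X$ is a construction scheme over $X$. Moreover, if $E,F\in\F$ and $E\subseteq F$, then $E\preceq F$.
\end{lemma}
\begin{proof}
Directedness gives (1) of Definition \ref{defscheme}. Since $\F$ is closed under taking pieces, the rank of each member equals its level, which gives (2).

For (3), by directedness it suffices to show that $E\cap E'\sqsubseteq E$ whenever $E,E'\preceq F$ have the same level. We use induction on the level of $F$. Unless $E=E'=F$, there are $i,j$ with $E\preceq F_i$ and $E'\preceq F_j$. If $i=j$, the induction hypothesis applies. If $i\neq j$, let $E''\preceq F_i$ be the image of $E'$ under the increasing bijection from $F_j$ to $F_i$. This map fixes $R(F)=F_i\cap F_j$ pointwise, so
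$$E\cap E'=(E\cap E'')\cap(E\cap R(F)).$$
Both terms are initial segments of $E$, the first by the induction hypothesis.

Now let $E\subseteq F$ be members of $\F$. Descending from $F$ through pieces which contain $\max E$, we reach some $E'\preceq F$ of the same level as $E$ with $\max E\in E'$. By (3), $E\subseteq E'$, and so $E=E'\preceq F$. In particular, the only members of $\F_{l-1}$ contained in a given $F\in\F_l$ are its pieces. All of them are needed to cover $F$, which gives (4).
\end{proof}

We put $\F|_\delta=\F\cap[\delta]^{<\omega}$ and, for $P\in\mathcal P$, $\F_P=\bigcup\{\F_l\mid l\in P,\ l\geq1\}$.

\begin{remark}\label{restriction}
If $\F\subseteq\F'$ are schemes and $\F$ is over an ordinal $\gamma$, then $\F'|_\gamma=\F$. Indeed, any $E\in\F'|_\gamma$ is contained in some $F\in\F$, and then $E\preceq F$ by Lemma \ref{structure}.
\end{remark}

\section{Capturing schemes from $\Diamond$}\label{diamond}

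Fix a sequence $\{D_\delta\}_{\delta\in\LIM}$ as in Section \ref{notation}. We first state the induction hypothesis and show that it gives capturing. Then we show that it can be maintained.

\subsection{Sealed schemes}
Informally, $F$ seals $b$ if the copies of $b$ in the earlier pieces of $F$ belong to $D_\delta$, and there are as many of these copies as is possible over the given root.

\begin{definition}\label{defseal}
Let $\F$ be a scheme over an ordinal $\gamma$, and let $\delta\leq\gamma$ be in $\LIM$. Let $F$ be a set of level $l\geq1$, not necessarily in $\F$. We say that $F$ seals $b$ at $\delta$ if $R(F)\subseteq\delta$ and there are $j<n_l$ and $c\subseteq m_{l-1}$ such that:
\begin{enumerate}[label=$(\alph*)$]
\item $F_j[c]=b$, and $F_i[c]\in D_\delta$ for all $i<j$;
\item either $j=n_l-1$, or there is no $G\in\F|_\delta$ of level $l$ such that $R(G)=R(F)$ and $G_i[c]\in D_\delta$ for all $i\leq j$.
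\end{enumerate}
\end{definition}

This notion depends on $\F$ only through $\F|_\delta$. By Remark \ref{restriction}, it does not change when $\F$ is extended. The whole proof rests on the following invariance.

\begin{remark}\label{invariance}
Suppose that $F$ seals $b$ at $\delta$ and that $h:F\to F'$ is an increasing bijection which is the identity on $F\cap\delta$. Then $F'$ seals $h[b]$ at $\delta$. The same $j$ and $c$ work, since $R(F)$ and the sets $F_i[c]$ for $i<j$ are contained in $\delta$ and so are not moved.
\end{remark}

\begin{definition}\label{defsealed}
A scheme $\F$ over a limit ordinal $\gamma\leq\omega_1$ is sealed if the following hold for every $P\in\mathcal P$ and every finite $A\subseteq\gamma$.
\begin{enumerate}
\item[\textup{(R)}] For each $\xi\in A$ there is $F\in\F_P$ with $A\subseteq F_0$ and $R(F)=F\cap\xi$.
\item[\textup{(S)}] For each $\delta\in A\cap\LIM$ and $b\subseteq A$ there is $F\in\F_P$ with $A\subseteq F$ which seals $b$ at $\delta$.
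\end{enumerate}
\end{definition}

\begin{theorem}\label{sealedcaptures}
Every sealed scheme $\F$ over $\omega_1$ is $\mathcal P$-fully capturing.
\end{theorem}
\begin{proof}
Let $S\subseteq[\omega_1]^{<\omega}$ be uncountable, $P\in\mathcal P$ and $k\in\omega$. For each finite $R\subseteq\omega_1$, $l\geq1$, $j<n_l$ and $c\subseteq m_{l-1}$ choose, if there is one, a set $G=G(R,l,j,c)\in\F_l$ such that
$$R(G)=R\quad\text{and}\quad G_i[c]\in S\text{ for all }i\leq j.$$
For club many $\delta$, all the sets chosen for roots $R\subseteq\delta$ are contained in $\delta$. Fix such a $\delta\in\LIM$ with $D_\delta=S\cap[\delta]^{<\omega}$, and take $b\in S$ with $b\not\subseteq\delta$.

Apply (S) to a finite set $A\supseteq b\cup\{\delta\}$ with more than $m_k$ elements. We get $l\in P$ above $k$ and $F\in\F_l$ which seals $b$ at $\delta$, say with witnesses $j$ and $c$. By $(a)$, $F_i[c]\in S$ for all $i\leq j$. Hence $G=G(R(F),l,j,c)$ is defined. As $R(F)\subseteq\delta$, we have $G\in\F|_\delta$, and therefore $G_i[c]\in D_\delta$ for all $i\leq j$. Now $(b)$ gives $j=n_l-1$. Finally, $c\not\subseteq r_l$ because $b\not\subseteq R(F)$. So $F$ fully captures $\{F_i[c]\mid i<n_l\}\subseteq S$.
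\end{proof}

\subsection{Extending a sealed scheme}
Until the end of the proof of Theorem \ref{extension}, $\F$ is a sealed scheme over some $\gamma\in\LIM$. For $\alpha\in F\in\F$, let
$$\Cut(F,\alpha)=(F\cap\alpha)\cup[\gamma,\gamma+|F\setminus\alpha|).$$
This set has the same level as $F$. Let $\mathbb P$ be the collection of all these sets. The extension of $\F$ will be generated by a $\preceq$-increasing sequence in $\mathbb P$. There are two ways of moving up in $\mathbb P$: one keeps the cut point, and the other changes it.

\begin{lemma}\label{moves}\leavevmode
\begin{enumerate}[label=$(\arabic*)$]
\item If $E,F\in\F$ and $\alpha\in E\subseteq F$, then $\Cut(E,\alpha)\preceq\Cut(F,\alpha)$.
\item Let $p\in\mathbb P$ have level $l-1$, let $G\in\F_l$ have root $p\cap\gamma$, and let $j<n_l$. Then there is $q\in\mathbb P$ of level $l$ with root $R(G)$ whose first $j+1$ pieces are $G_0,\dots,G_{j-1},p$.
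\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $E\preceq F$ by Lemma \ref{structure}, it is enough to treat the case $E=F_i$. If $\alpha\in R(F)$, then $\Cut(F_i,\alpha)=\Cut(F_0,\alpha)$. So we may assume that $i=0$ or $\alpha\notin R(F)$. In both cases $F_i\setminus\alpha\sqsubseteq F\setminus\alpha$. Hence the increasing bijection from $F$ to $\Cut(F,\alpha)$ maps $F_i$ onto $\Cut(F_i,\alpha)$, which is therefore a piece of $\Cut(F,\alpha)$.

(2) Let $q=\Cut(G,\min(G_j\setminus R(G)))$. The root and the first $j$ blocks of $G$ stay in place, and the next block becomes $[\gamma,\gamma+m_{l-1}-r_l)=p\setminus\gamma$.
\end{proof}

\begin{lemma}\label{growth}
For all $p\in\mathbb P$ and $H\in\F$ there is $q\in\mathbb P$ with $p\preceq q$ and $H\preceq q$.
\end{lemma}
\begin{proof}
Write $p=\Cut(E,\alpha)$. By (R), there is $F\in\F$ with $E\cup H\subseteq F_0$ and $R(F)=F\cap\alpha$. Put $p'=\Cut(F_0,\alpha)$. Then $H\preceq F_0$, $p\preceq p'$ and $p'\cap\gamma=R(F)$. By Lemma \ref{moves}(2) with $j=1$, some $q\in\mathbb P$ has $F_0$ and $p'$ as its first two pieces.
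\end{proof}

The next lemma says that each instance of (R) and (S) over $\gamma+\omega$ can be met.

\begin{lemma}\label{density}
Let $p\in\mathbb P$ and $P\in\mathcal P$, and let $A\subseteq\gamma+\omega$ be finite.
\begin{enumerate}[label=$(\arabic*)$]
\item For each $\xi\in A$ there is $q\succeq p$ in $\mathbb P$, of level in $P\setminus\{0\}$, with $A\subseteq q_0$ and $R(q)=q\cap\xi$.
\item For each $\delta\in A\cap\LIM$ and $b\subseteq A$ there is $q\succeq p$ in $\mathbb P$, of level in $P\setminus\{0\}$, which contains $A$ and seals $b$ at $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{growth} we may assume that $A\cap\gamma\subseteq p$. Write $p=\Cut(E,\alpha)$, so that $A\cap\gamma\subseteq E\cap\alpha$. Take $s\in\omega$ with $A\subseteq\gamma+s$, and let
$$B=E\cup[\alpha,\alpha+s).$$
This is a finite subset of $\gamma$, as $\gamma$ is a limit. Each $\xi\in A$ has a counterpart $\bar\xi\in B$, namely
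$$\bar\xi=\begin{cases}\xi&\text{if }\xi<\gamma,\\ \alpha+u&\text{if }\xi=\gamma+u.\end{cases}$$
Whenever $B\subseteq F\in\F$, the following holds.
\begin{enumerate}
\item[$(*)$] We have $p\preceq\Cut(F,\alpha)$. The increasing bijection $h:F\to\Cut(F,\alpha)$ is the identity on $F\cap\alpha$, and $h(\bar\xi)=\xi$ for all $\xi\in A$. In particular, $A\subseteq h[B]$.
\end{enumerate}
The first assertion is Lemma \ref{moves}(1). The rest holds because $[\alpha,\alpha+s)\sqsubseteq F\setminus\alpha$.

To prove (1), use (R) to find $F\in\F_P$ with $B\subseteq F_0$ and $R(F)=F\cap\bar\xi$. By $(*)$, $q=\Cut(F,\alpha)$ is as required. The proof of (2) has two cases.

\medskip\noindent
(Case $\delta<\gamma$) Here $\delta\in B$ and $\delta<\alpha$. By (S), some $F\in\F_P$ contains $B$ and seals $\bar b=\{\bar\xi\mid\xi\in b\}$ at $\delta$. By $(*)$ and Remark \ref{invariance}, $q=\Cut(F,\alpha)$ is as required.

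\medskip\noindent
(Case $\delta=\gamma$) By (R), there are $l\in P\setminus\{0\}$ and $F\in\F_l$ with $B\subseteq F_0$ and $R(F)=F\cap\alpha$. Put $p'=\Cut(F_0,\alpha)$, so that $p'\cap\gamma=R(F)$. By $(*)$ applied to $F_0$, we have $p\preceq p'$ and $A\subseteq p'$. Let $c\subseteq m_{l-1}$ be such that $p'[c]=b$. Consider the pairs $(G,j)\in\F_l\times n_l$ such that
$$R(G)=R(F)\quad\text{and}\quad G_i[c]\in D_\gamma\text{ for all }i<j.$$
One such pair is $(F,0)$. Choose one with $j$ as large as possible. Lemma \ref{moves}(2) gives $q\in\mathbb P$ of level $l$, with root $R(F)\subseteq\gamma$, whose first $j+1$ pieces are $G_0,\dots,G_{j-1},p'$. Then $p\preceq q$ and $A\subseteq q$. Condition $(a)$ of Definition \ref{defseal} holds by construction, and $(b)$ holds by the maximality of $j$.
\end{proof}

\begin{theorem}\label{extension}
There is a sealed scheme over $\gamma+\omega$ which contains $\F$.
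\end{theorem}
\begin{proof}
There are only countably many choices of $H$ in Lemma \ref{growth}, and of $(P,A,\xi)$ and $(P,A,\delta,b)$ in Lemma \ref{density}. Treating them one at a time, build a sequence $p^0\preceq p^1\preceq\cdots$ in $\mathbb P$ such that, for each choice, some $p^n$ has the property required of $q$. Let
$$\F'=\{E\mid E\preceq p^n\text{ for some }n\in\omega\}.$$
This family is downward closed and directed. It contains $\F$, and its union is $\gamma+\omega$. Sealing at any $\delta\leq\gamma$ has the same meaning for $\F'$ as for $\F$, so the sets $p^n$ witness (R) and (S) for $\F'$.
\end{proof}

\begin{theorem}[\cite{CGT}]\label{main}
$\Diamond$ implies $FCA(part)$.
\end{theorem}
\begin{proof}
We define an increasing sequence of sealed schemes $\F^\gamma$ over $\gamma$, for $\gamma\in\LIM\cup\{\omega_1\}$. The ordinal $m_{l-1}$ is the first piece of the ordinal $m_l$, so
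$$\F^\omega=\{E\mid E\preceq m_l\text{ for some }l\in\omega\}$$
is a scheme over $\omega$. For it, (S) is vacuous. Given $P$, $A$ and $\xi$ as in (R), compatibility provides $l\in P\setminus\{0\}$ with $r_l=\xi$ and $A\subseteq m_{l-1}$, and then $F=m_l$ is a witness.

Theorem \ref{extension} takes us from $\F^\gamma$ to $\F^{\gamma+\omega}$. If $\gamma\leq\omega_1$ is a limit of members of $\LIM$, let $\F^\gamma$ be the union of the earlier schemes. This is a scheme over $\gamma$. It is sealed because every finite $A\subseteq\gamma$ lies in the domain of an earlier scheme, and the witnesses found there remain witnesses.

By Lemma \ref{structure} and Theorem \ref{sealedcaptures}, $\F^{\omega_1}$ is a $\mathcal P$-fully capturing construction scheme of the given type. Since the type and the compatible partition were arbitrary, $FCA(part)$ holds.
\end{proof}

\section{Final remarks}

The guessing property of $\{D_\delta\}_{\delta\in\LIM}$ was used only once, to choose $\delta$ in Theorem \ref{sealedcaptures}. The recursion itself works in $ZFC$ for arbitrary sets $D_\delta\subseteq[\delta]^{<\omega}$. Taking them all empty, we recover the theorem from \cite{T} that there are construction schemes over $\omega_1$ of every type.

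It is asked in \cite{CGT} how the capturing axioms relate to the parametrized diamond principles. Our argument does not answer this, because the guess $D_\delta$ is consulted at every stage after $\delta$, in the first case of Lemma \ref{density}(2).

\end{document}
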